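\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}

\title{A short proof of the no-$(k+1)$-in-line theorem for $k\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can one choose $kn$ points of the $n\times n$ grid with no $k+1$ of them collinear? Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham showed that one can whenever $3\le k\le n$ and $n$ exceeds an absolute constant. We give a short proof of their theorem, for the whole range of $k$, using only textbook tools.

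The main observation is that a slightly non-uniform random construction fills fewer than $n/2$ of the relevant lines to capacity. The switches needed to reach exactly $kn$ points then exist by the pigeonhole principle, and the local lemma allows us to make all of them at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_k(n)$ be the largest size of a subset of the grid $[n]^2$ with no $k+1$ points on a Euclidean line. Counting row by row gives $f_k(n)\le kn$. The case $k=2$ is Dudeney's \emph{no-three-in-line} problem~\cite{Dud}, which is unsolved. There the lower bound $(1.5-o(1))n$ of Hall, Jackson, Sudbery and Wild~\cite{HJSW} stood for fifty years; see Prellberg~\cite{Pre} for recent computer-assisted improvements.

Much more is known for larger $k\le n$. Kov\'acs, Nagy and Szab\'o~\cite{KNS} showed that $f_k(n)=kn$ for large $n$ and $k\ge C\log n$ (originally for $k\ge C\sqrt{n\log n}$), and Grebennikov and Kwan~\cite{GK} obtained the same equality for $k\ge10^{37}$. Finally, Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite[Theorem~1.1]{GGGKKP} reached every $k\ge3$.

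\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that $f_k(n)=kn$ whenever $n\ge n_0$ and $3\le k\le n$.
\end{theorem}

The proof in \cite{GGGKKP}, which is the only one we know of, has two substantial inputs. For $k\ge 10^{37}$ it quotes \cite{GK}. For the remaining $k$ it extends the theorem of Ehard, Glock and Joos~\cite{EGJ} on pseudorandom hypergraph matchings, which itself rests on an edge-colouring theorem of Molloy and Reed. In this paper we prove Theorem~\ref{main} without either input. We quote only the Chernoff bound, the Lov\'asz local lemma and the max-flow min-cut criterion for a bipartite graph to have a $k$-factor.

\subsection{Proof ideas}
A disjoint union of optimal sets for $k_1$ and $k_2$ is an optimal set for $k_1+k_2$. So most of the work is to treat $k\in\{3,4,5\}$ while avoiding a given sparse set. This settles all $k\le\sqrt n$, and larger $k$ can be handled directly. We keep the two-stage plan of \cite{GGGKKP}, in which one first places nearly $kn$ points and then repairs the deficient rows and columns.

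\smallskip
\textbf{Approximate construction.}
We cut each line in a bounded set of directions into at most $k$ segments, and a random greedy process picks at most one point from each segment. The process discards all segments at exactly the same rate, and as a result Chebyshev's inequality is enough to analyse it. The other directions contribute few collinear quadruples, and we delete a point from each.

\smallskip
\textbf{Completion procedure.}
If column $a$ and row $b$ each lack a point, we replace some chosen point $(x,y)$ by $(x,b)$ and $(a,y)$. The main obstacle is that a new point may lie on a line, in one of the heaviest directions, that already has $k$ points. In \cite{GGGKKP} the switches that escape this obstacle are counted asymptotically, by inclusion--exclusion over a large family of test functions. This is the most demanding use of pseudorandomness in that paper.

We instead arrange that there are at most $0.49n$ such lines in total. They block at most $49\%$ of row $b$ and $49\%$ of column $a$, so about $2\%$ of the chosen points remain usable, \emph{however these points are arranged}. For $k=3$, uniform sampling would give the bound $2n/3$ in place of $0.49n$, which is too weak, but a mild reweighting of the grid is enough. We then choose all the switches independently and apply the local lemma, so there is no second random process to track.

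\begin{remark}
Several ingredients are borrowed. The division into heavy and light lines, the deletion step and the moment argument in Lemma~\ref{moment} follow \cite{GGGKKP}. The switch comes from the work of Simkin and Luria~\cite{SL} on $n$-queens. Weights that are constant on blocks, including a different $5\times5$ pattern, are used in \cite{KNS} to lower the expected load on long diagonals when $k$ is large. Lemma~\ref{rounding} is a form of the R\"odl nibble~\cite{Rod}, close to Kahn's version for fractional matchings~\cite{Kahn}, and equalising survival probabilities by deliberate waste is a standard device there (see \cite{AKS}). A different process with prescribed selection probabilities is used for $k=2$ in \cite{Pre}.
\end{remark}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} lists the tools and analyses the greedy process. Sections~\ref{sec:approx} and~\ref{sec:completion} carry out the two stages for $k\in\{3,4,5\}$. Section~\ref{sec:large} deduces Theorem~\ref{main} for all $k$.

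\subsection*{Notation}
Put $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. Points are elements of $[n]^2$, and $n$ is always sufficiently large. We need only consider lines that meet the grid and are parallel to a primitive integer vector $\mathbf d$. The \emph{height} of such a line is $\|\mathbf d\|_\infty$. A line is \emph{oblique} if it is not a row or a column. For a function $w$ on the grid, the \emph{weight} of a set $X$ is $w(X)=\sum_{p\in X\cap[n]^2}w(p)$. Implied constants are absolute, except within the proof of Lemma~\ref{rounding}.

\section{Preliminaries}\label{sec:prelim}

The Chernoff bound says that if $X$ is a sum of independent indicator variables and $0<\delta<1$, then $\PP[X\le(1-\delta)\EE X]\le e^{-\delta^2\EE X/2}$, and $\PP[X\ge(1+\delta)\lambda]\le e^{-\delta^2\lambda/3}$ for every $\lambda\ge\EE X$. The next statement is the general local lemma \cite[Lemma~5.1.1]{AS}, with the parameter of each event taken to be twice its probability.

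\begin{fact}\label{LLL}
Consider finitely many events, each determined by a specified non-empty set of at most four of the independent random variables $z_1,\dots,z_T$. Suppose that, for every $t$, the probabilities of the events involving $z_t$ sum to at most $1/16$. Then with positive probability none of the events occurs.
\end{fact}

We also use the following case of the max-flow min-cut theorem (see \cite[\S7, Exercise~16]{Lov}).

\begin{fact}\label{flow}
A set $G\subseteq[n]^2$ has a subset with exactly $k$ points in every row and column if and only if $|G\cap(X\times Y)|\ge k(|X|+|Y|-n)$ for all $X,Y\subseteq[n]$.
\end{fact}

A point lies on at most $4j$ lines of height $j$, and each of them has at most $n/j$ other points. Summing $4j(n/j)^2$ over $j\le n$, and $4j(n/j)^3$ over $j>H$, gives the following bounds.

\begin{fact}\label{count}
Let $p$ be a point and $H$ a positive integer. There are $O(n^2\log n)$ collinear triples containing $p$, and $O(n^3/H)$ quadruples that contain $p$ and lie on a line of height greater than $H$.
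\end{fact}

The next lemma rounds a fractional choice of points to a random set.

\begin{lemma}\label{rounding}
Fix an integer $r\ge2$ and $\eps\in(0,1/2)$, and let $n$ be large in terms of both. Take $r$ partitions of $[n]^2$ and call their parts \emph{segments}, regarding parts of different partitions as different. Suppose that any two segments share at most one point, and that $w\colon[n]^2\to[0,7/n]$ gives every segment weight at most $1$. Then there is a random set $R\subseteq[n]^2$, which never has two points in one segment, such that
\begin{enumerate}
\item[(a)] $\PP[p\in R]\ge(1-2\eps)w(p)$ for every point $p$;
\item[(b)] $\PP[Y\subseteq R]\le\prod_{p\in Y}w(p)$ for every set $Y$ of at most $n^{1/3}$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Here implied constants may depend on $r$ and $\eps$. Put
\[
h=n^{-3},\qquad q_t=e^{-ht},\qquad \pi_t(p)=(1-\eps)\,h\,q_t^{1-r}w(p).
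\]
We perform steps $t=0,1,2,\dots$ for as long as $q_t\ge\eps$. Thus $ht=O(1)$ and $\pi_t(p)=O(h/n)$ throughout. Since $\sum_t hq_t=1-\eps+o(1)$, we have
\begin{equation}\label{eq:total}
\sum_t\pi_t(p)\,q_t^r=\bigl((1-\eps)^2+o(1)\bigr)w(p).
\end{equation}

Initially $R$ is empty and all segments are \emph{live}. A point is live if its $r$ segments are live. At time $t$, meaning just before step $t$, a segment is \emph{crowded} if the sum of $\pi_t(p)$ over its live points exceeds $h$. A point is \emph{eligible} if it is live and lies in no crowded segment. Step $t$ makes at most one of the following mutually exclusive moves.
\begin{itemize}
\item For each eligible point $p$: with probability $\pi_t(p)$, add $p$ to $R$ and kill its $r$ segments.
\item For each live segment $V$: with probability $h-\sum_{p\in V\text{ eligible}}\pi_t(p)$, kill $V$ alone.
\end{itemize}
These probabilities are non-negative, because a crowded segment has no eligible points. Each live segment is killed with probability exactly $h$, so they sum to at most $rn^2h\le1$. Clearly $R$ never gets two points in one segment.

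Two given segments can be killed in the same step only by adding their common point, which has probability $O(h/n)$. By the Bonferroni inequalities, conditionally on any history, any $u\le rn^{1/3}$ live segments all survive the next step with probability
\begin{equation}\label{eq:step}
1-uh+O(u^2h/n)=\exp\bigl(-uh+O(u^2h/n)\bigr).
\end{equation}
In particular, any $u\le 2r$ given segments are all live at time $t$ with probability $q_t^u+O(1/n)$.

To prove (a), fix a segment $V$ and a time $t$. For $p\in V$, let $I_p$ indicate that the other $r-1$ segments through $p$ are live, and put $X=\sum_{p\in V}w(p)I_p$. These sets of $r-1$ segments are disjoint for distinct $p\in V$, so distinct $I_p$ have covariance $O(1/n)$. As $w(V)\le1$ and $w\le7/n$, we get
\[
\EE X\le q_t^{r-1}+O(1/n),\qquad \operatorname{Var}X=O(1/n).
\]
If $V$ is crowded then $X>q_t^{r-1}/(1-\eps)\ge q_t^{r-1}+\eps^r$, which has probability $O(1/n)$ by Chebyshev's inequality. Hence each point $p$ is eligible at time $t$ with probability $(1+O(1/n))q_t^r$. Multiplying by $\pi_t(p)$ and summing over $t$, we obtain (a) from \eqref{eq:total}.

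To prove (b), let $Y=\{p_1,\dots,p_m\}$ with $1\le m\le n^{1/3}$. We may assume that no two of these points share a segment. Fix distinct steps $t_1,\dots,t_m$, and consider the event that $p_i$ is added at step $t_i$ for every $i$. The move required at step $t_i$ has conditional probability at most $\pi_{t_i}(p_i)$. At every other step $s$, the $u_s=r|\{i:t_i>s\}|$ segments of the points still to be added must survive. These $u_s$ sum to at least $r\sum_i t_i-rm^2$. So by \eqref{eq:step} the event has probability at most
\[
\exp\bigl(rm^2h+O(m^2/n)\bigr)\prod_{i=1}^m\pi_{t_i}(p_i)\,q_{t_i}^r=(1+o(1))\prod_{i=1}^m\pi_{t_i}(p_i)\,q_{t_i}^r.
\]
Summing over $t_1,\dots,t_m$ and using \eqref{eq:total} gives $\PP[Y\subseteq R]\le(1+o(1))(1-\eps)^m\prod_i w(p_i)$, and (b) follows.
\end{proof}

\section{Approximate construction}\label{sec:approx}

In this section and the next, $k\in\{3,4,5\}$, and $F\subseteq[n]^2$ is a forbidden set with at most $\sqrt n$ points in each row and column. We let $M$ be a large integer constant, fixed in Section~\ref{sec:completion}, and take $n$ large in terms of $M$. Implied constants do not depend on $M$. A line is \emph{heavy} if its height is at most $M$, and \emph{light} otherwise.

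We first name the configurations that could spoil a switch.

\begin{definition}\label{def:W}
The \emph{cross} of a point $o=(a,b)$ is the union of its row and column. For a point $z=(x,y)$ off the cross, let $N_o(z)=\{(x,b),(a,y)\}$, and let $L_o(z)$ be the (oblique) line through these two points. Let $\cF_o$ consist of
\begin{itemize}
\item all triples of points that lie on a light line together with a fourth point belonging to the cross;
\item all pairs of points $\{z,p\}$ with $z$ off the cross and $p\in L_o(z)\setminus N_o(z)$.
\end{itemize}
Put $\theta=1000/n$, and for $S\subseteq[n]^2$ define $W_o(S)=\sum_{Y\in\cF_o}\theta^{|Y\setminus S|}$.
\end{definition}

Thus $W_o(S)$ is the expected number of members of $\cF_o$ present after adding each point to $S$ independently with probability $\theta$. These extra points will account for the effect of the other switches. The aim of this section is the following proposition.

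\begin{proposition}\label{approx}
There is a set $S\subseteq[n]^2\setminus F$ with at most $k$ points on every line such that
\begin{enumerate}
\item[(a)] $|S|=kn-O(n/M^3)$;
\item[(b)] at most $0.49n$ heavy oblique lines contain $k$ points of $S$;
\item[(c)] $W_o(S)=O(n/M)$ for every point $o$.
\end{enumerate}
\end{proposition}

Property (b) will come from our choice of weights.

\begin{lemma}\label{weights}
There is a function $\mu\colon[n]^2\to[\frac1{2n},\frac4{3n}]$ for which every row and column has weight $1$, every oblique line has weight at most $0.8+O(1/n)$, and
\begin{equation}\label{eq:excess}
\sum_{L\text{ oblique}}\bigl(3\mu(L)-2\bigr)_+\le0.48n+O(1).
\end{equation}
\end{lemma}

\begin{proof}
Divide the square $[0,n]^2$ into $25$ equal square blocks. Let $\varphi$ vanish outside the square and take the following values on the blocks:
\[
\frac1{6n}\begin{pmatrix}3&8&8&8&3\\8&5&4&5&8\\8&4&6&4&8\\8&5&4&5&8\\3&8&8&8&3\end{pmatrix}.
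\]
Let $\mu(x,y)$ be the integral of $\varphi$ over the cell $[x-1,x]\times[y-1,y]$. Then $\mu$ has the stated range. The integer matrix has all row and column sums equal to $30$, so every row and column of the grid has weight $1$.

A line of height $j$ has weight at most $\frac4{3j}+O(1/n)$. Hence lines of height at least $3$ contribute nothing to \eqref{eq:excess}, and the $O(n)$ lines of height $2$ contribute $O(1)$ in total. Only the slopes $\pm1$ remain, and by symmetry it suffices to consider the lines $L_u=\{y=x+u\}$ with $|u|<n$.

Let $g\colon[-5,5]\to\mathbb R$ be linear between consecutive integers, with values at the integers given by the diagonal sums of the integer matrix:
\[
0,\ 3,\ 16,\ 21,\ 24,\ 22,\ 24,\ 21,\ 16,\ 3,\ 0.
\]
All but at most eight of the cells of the points of $L_u$ lie within a single block, so
\[
\mu(L_u)=\int\varphi(x,x+u)\,dx+O(1/n)=\frac{g(5u/n)}{30}+O(1/n)\le0.8+O(1/n).
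\]
The function $(g-20)_+$ is convex between consecutive integers, so the trapezium rule bounds its integral from above. Therefore
\[
\sum_u\bigl(3\mu(L_u)-2\bigr)_+=\frac n{50}\int_{-5}^5(g-20)_++O(1)\le\frac n{50}(1+4+2+4+1)+O(1)=0.24n+O(1).\qedhere
\]
\end{proof}

Property (c) will come from a moment estimate.

\begin{lemma}\label{moment}
Let $R\subseteq[n]^2$ be a random set with $\PP[Y\subseteq R]\le\theta^{|Y|}$ whenever $|Y|\le n^{1/3}$. Then, with probability at least $1-1/n$, every point $o$ has $W_o(R)=O(n/M)$.
\end{lemma}

\begin{proof}
Fix $o=(a,b)$. By Fact~\ref{count}, $\cF_o$ has $O(n^4/M)$ triples, and each point is in $O(n^2\log n)$ of them. Any two points are in at most $n$ of them.

Next consider the pairs $\{z,p\}$. The line $L_o(z)$ has the same height as the line through $o$ and $z$. This height equals $j$ for at most $4j\cdot n/j$ points $z$, each allowing at most $n/j$ choices of $p$. So $\cF_o$ has $O(n^2\log n)$ pairs. Each point is in at most $2n$ of them. Indeed, given $z$ there are at most $n$ choices of $p$, while given $p$, the first coordinate $x$ of $z$ determines the line $L_o(z)$ through $p$ and $(x,b)$, and hence determines $z$.

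Let $m=\lceil3\log n\rceil$. For a set $Q$ of at most $3m$ points, sorting the members $Y\in\cF_o$ according to $Y\cap Q$ now gives
\begin{equation}\label{eq:extend}
\sum_{Y\in\cF_o}(2\theta)^{|Y\setminus Q|}=O(n/M+\log n)+O(m^3\log n)\le Cn/M
\end{equation}
with $C$ absolute, where the first term accounts for $Y\cap Q=\emptyset$. Also, every set $Y$ of at most $3m$ points satisfies
\[
\EE\,\theta^{|Y\setminus R|}\le\sum_{Z\subseteq Y}\PP[Z\subseteq R]\,\theta^{|Y\setminus Z|}\le(2\theta)^{|Y|}.
\]
Since $\theta\le1$, it follows that
\[
\EE\bigl[W_o(R)^m\bigr]\le\sum_{Y_1,\dots,Y_m\in\cF_o}\EE\,\theta^{|(Y_1\cup\dots\cup Y_m)\setminus R|}\le\sum_{Y_1,\dots,Y_m\in\cF_o}(2\theta)^{|Y_1\cup\dots\cup Y_m|}\le(Cn/M)^m.
\]
In the last step we summed over $Y_i$ for $i=m,\dots,1$ in turn, using \eqref{eq:extend} with $Q=Y_1\cup\dots\cup Y_{i-1}$. Markov's inequality gives $\PP[W_o(R)>eCn/M]\le e^{-m}\le n^{-3}$, and there are $n^2$ choices of $o$.
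\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{approx}}]
Put $\eps=M^{-3}$ and $w=(1-\eps)k\mu$, so that $w\le7/n$. Split the points of each line $L$ of height at most $M^3$ into at most $k$ segments, as follows. Remove a maximal set of weight at most $1$ (with respect to $w$), and repeat until $k-1$ sets have been removed or no points remain. Call the set of remaining points $L^*$. If $L^*\ne\emptyset$, then each of the $k-1$ earlier segments has weight greater than $1-7/n$. In that case $k\mu(L)-w(L)\ge\eps w(L)\ge\eps$, and so
\[
w(L^*)\le w(L)-(k-1)+28/n\le k\mu(L)-(k-1)\le3\mu(L)-2\le1,
\]
where the last two steps use $k\ge3$ and $\mu(L)\le1$.

We now have one partition of the grid for each direction of height at most $M^3$. Let $R$ be the random set given by Lemma~\ref{rounding}. It has at most $k$ points on each line $L$ in these directions, and if it has exactly $k$ then it meets $L^*$. By Lemma~\ref{rounding}(b), it meets $L^*$ with probability at most $w(L^*)\le(3\mu(L)-2)_+$. So by \eqref{eq:excess} and Markov's inequality, $R$ fails (b) with probability at most $48/49+o(1)<0.98$. By Lemma~\ref{moment}, it fails (c) with probability at most $1/n$.

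Let $D$ be the sum of three non-negative quantities: $kn-|R|$, $|R\cap F|$, and the number of quadruples of $R$ lying on a line of height greater than $M^3$. By Lemma~\ref{rounding} and Fact~\ref{count},
\[
\EE D\le3\eps kn+7\sqrt n+O(n^5/M^3)\cdot(7/n)^4=O(n/M^3).
\]
As $\PP[D>100\,\EE D]\le0.01$, some outcome of $R$ satisfies (b) and (c) and has $D=O(n/M^3)$. Obtain $S$ from it by deleting $R\cap F$ and a point of each quadruple counted by $D$. Deletions preserve (b) and (c), and $|S|\ge kn-D$. Lines of height greater than $M^3$ retain at most $3\le k$ points.
\end{proof}

\section{Completion procedure}\label{sec:completion}

We now turn the approximate construction into an exact one.

\begin{proposition}\label{exact}
Let $n$ be sufficiently large, let $k\in\{3,4,5\}$, and let $F\subseteq[n]^2$ have at most $\sqrt n$ points in each row and column. Then $[n]^2\setminus F$ contains a set of $kn$ points with at most $k$ on every line.
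\end{proposition}

Fix a set $S$ as in Proposition~\ref{approx}. Call a line \emph{full} if it is heavy and oblique and contains $k$ points of $S$.

\begin{definition}
A point $z\in S$ off the cross of $o$ is an \emph{absorber} for $o$ if
\begin{enumerate}
\item[(A1)] neither point of $N_o(z)$ belongs to $S\cup F$ or lies on a full line;
\item[(A2)] $L_o(z)$ contains no point of $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{absorbers}
If $M$ is large enough, then every point $o$ has at least $n/20$ absorbers.
\end{lemma}

\begin{proof}
Write $o=(a,b)$. Call a point \emph{blocked} if it belongs to $S\cup F\cup\{o\}$ or lies on a full line. A full line meets each row and column at most once, so each row and column has at most $0.49n+O(\sqrt n)$ blocked points. For every blocked point $(x,b)$, set aside the points of $S$ in column $x$. For every blocked point $(a,y)$, set aside those in row $y$. This sets aside at most $0.98kn+O(\sqrt n)$ points, and the other points of $S$ are off the cross and satisfy (A1).

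If one of them fails (A2), then it belongs to a pair of $\cF_o$ contained in $S$. There are at most $W_o(S)=O(n/M)$ such pairs. So the number of absorbers is at least $0.02kn-O(n/M)\ge n/20$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{exact}}]
Let $T=kn-|S|=O(n/M^3)$. Pair up the deficiencies of the rows with those of the columns. This gives points $o_1,\dots,o_T$, not necessarily distinct, such that each row or column $L$ contains $o_t$ for exactly $k-|S\cap L|$ indices $t$. Independently for each $t$, let $z_t$ be a uniformly random absorber for $o_t$. Write $N_t=N_{o_t}(z_t)$ and $L_t=L_{o_t}(z_t)$, and put
\[
S'=\bigl(S\setminus\{z_1,\dots,z_T\}\bigr)\cup N_1\cup\dots\cup N_T.
\]
For a given point $p$, the event $p\in N_t$ prescribes the row or the column of $z_t$, leaving at most $k\le5$ choices for $z_t$. It also requires $p$ to be on the cross of $o_t$, which holds for at most $2k\le10$ indices $t$. By Lemma~\ref{absorbers},
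\begin{equation}\label{eq:new}
\PP[p\in N_t]\le100/n\qquad\text{and}\qquad\sum_{s=1}^T\PP[p\in N_s]\le\theta.
\end{equation}
We apply the local lemma to two kinds of events.

\smallskip
\emph{Conflicts between two switches.} For each ordered pair of distinct indices $s,t$, let $B_{s,t}$ be the event that $z_t=z_s$, or $N_t$ meets $L_s$, or $N_t$ meets a heavy oblique line through a point of $N_s$. Given $z_s$, this concerns $O(M^2)$ oblique lines, each of which meets the cross of $o_t$ at most twice. Hence $\PP[B_{s,t}]=O(M^2/n)$. The probabilities of these events involving a given index therefore sum to $O(TM^2/n)=O(1/M)$.

\smallskip
\emph{Quadruples on light lines.} For $J\subseteq[T]$ with $1\le|J|\le4$, let $C_J$ be the event that some light line contains four distinct points, consisting of one point of $N_s$ for each $s\in J$ and $4-|J|$ points of $S$. Fix $t$. If $C_J$ occurs and $t\in J$, then the quadruple consists of a point $p\in N_t$ and a triple $Y\in\cF_{o_t}$. Moreover, there is a bijection $\sigma\colon Y\setminus S\to J\setminus\{t\}$ with $p'\in N_{\sigma(p')}$ for all $p'\in Y\setminus S$. For fixed $p$, $Y$ and $\sigma$, these membership events concern different switches and so are independent. Given $Y$, there are at most two choices of $p$, since $p$ lies both on the line through $Y$ and on the cross of $o_t$. Summing over $Y$, $p$, $J$ and $\sigma$, and using \eqref{eq:new}, we get
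\[
\sum_{J\ni t}\PP[C_J]\le\frac{200}n\sum_{Y\in\cF_{o_t}}\ \prod_{p'\in Y\setminus S}\ \sum_{s=1}^T\PP[p'\in N_s]\le\frac{200}n\,W_{o_t}(S)=O(1/M).
\]

Now fix $M$ large enough for Lemma~\ref{absorbers} and Fact~\ref{LLL} to apply, and take an outcome in which no $B_{s,t}$ or $C_J$ occurs. The points $z_t$ are then distinct. The sets $N_t\subseteq L_t$ are pairwise disjoint, and they avoid $S\cup F$ by (A1). Replacing $z_t$ by $N_t$ adds one point to the row and one to the column of $o_t$, and changes no other row or column count. So $S'$ avoids $F$ and has exactly $k$ points in every row and column.

Finally, let $L$ be an oblique line. If $L$ meets no $N_t$, then $|S'\cap L|\le|S\cap L|\le k$. If $L=L_s$ for some $s$, then $|S'\cap L|=2$, by (A2) and because no $B_{s,t}$ occurs. Otherwise $L$ meets some $N_s$, and contains at most one point of each $N_t$. If $L$ is heavy, then it meets no other $N_t$, and it is not full by (A1), so $|S'\cap L|\le1+(k-1)$. If $L$ is light, then $|S'\cap L|\le3\le k$ because no $C_J$ occurs.
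\end{proof}

\section{Larger values of \texorpdfstring{$k$}{k}}\label{sec:large}

Proposition~\ref{exact} quickly gives the theorem for $k\le\sqrt n$. The rest of the range is covered by \cite{KNS}, but we include a proof to keep the paper self-contained. In Case~2 we oversample and pass to a regular subset, as in \cite{GK}. The construction in Case~3 is that of \cite{KNS}.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
We must find $kn$ points with at most $k$ on every line.

\smallskip
\textbf{Case 1: $3\le k\le\sqrt n$.} Write $k=k_1+\dots+k_m$ with each $k_i\in\{3,4,5\}$. Apply Proposition~\ref{exact} to $k_1,\dots,k_m$ in turn, each time letting $F$ be the union of the sets found so far. This is allowed, as $F$ has at most $k\le\sqrt n$ points in each row and column. The union of the $m$ disjoint sets is as required.

\smallskip
\textbf{Case 2: $\sqrt n<k\le2n/3$.} With $\mu$ as in Lemma~\ref{weights}, form $G$ by including each point $p$ independently with probability $1.1k\mu(p)\le1.1\cdot\frac89<1$. An oblique line has at most $0.9k$ points of $G$ in expectation, and at most $n^4$ lines contain two grid points. By the Chernoff bound, with probability $1-n^4e^{-\Omega(k)}=1-o(1)$ no oblique line has more than $k$ points of $G$.

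It remains to check that $G$ satisfies the condition of Fact~\ref{flow} with probability $1-o(1)$. We may assume that $|X|+|Y|>n$. Let $s=\min(|X|,|Y|)\ge1$. The larger set omits fewer than $s$ elements of $[n]$, so there are at most $2n^{2s}$ pairs $X,Y$ for each $s$. Since rows and columns have weight $1$, we have $\mu(X\times Y)\ge|X|-(n-|Y|)$. Since $\mu\ge\frac1{2n}$, we also have $\mu(X\times Y)\ge s/4$. Thus the condition can fail only if $|G\cap(X\times Y)|<k\mu(X\times Y)$, which has probability $e^{-\Omega(ks)}$ by the Chernoff bound. Finally, $\sum_{s\ge1}2n^{2s}e^{-\Omega(ks)}=o(1)$.

\smallskip
\textbf{Case 3: $2n/3<k\le n$.} Put $j=n-k<n/3$. Start from the whole grid and remove the two $j\times j$ squares
\[
\{1,\dots,j\}^2\qquad\text{and}\qquad\{j+1,\dots,2j\}\times\{n-2j+1,\dots,n-j\},
\]
which share no row or column. Label the $n-2j>j$ untouched rows by the residues modulo $n-2j$, and likewise the untouched columns. Remove the points whose row label minus column label lies in $\{1,\dots,j\}$. Every row and column now has exactly $k$ points.

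The two squares are centred on the two main diagonals of the grid. So a line of slope $\pm1$ with $n-u>k$ grid points loses $j-u$ of them to one of the squares, and keeps at most $k$. Every other oblique line has at most $(n+1)/2\le k$ grid points.
\end{proof}

\end{document}
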